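\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{note}{Remark}
\newtheorem{ex}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\nH}{\overline{\mathcal{H}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bpf}{\par\emph{Proof: }}
\newcommand{\epf}{\hfill$\Box$\par\medskip}

\title{Lattice Codes for List Decoding and Multiple Packing in High Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Lambda$ be a Haar-random lattice in $\R^n$, and let $K$ be a convex body whose volume is $e^{-\delta n}$ times the covolume of $\Lambda$. We study the list size of $\Lambda$, the largest number of its points in a translate of $K$, as $n\to\infty$. For the Euclidean ball, Zhang and Vatedka obtained lattices with list size $2^{O(\delta^{-1}\ln^2(1/\delta))}$, and a polynomial bound subject to a conjecture. We present three unconditional results.

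The first shows that a configuration of points appears in $\Lambda$ according to the least normalized entropy among its sublattices. The second shows that, for all large $L$, the regular simplex is the first $L$-point configuration to appear in a ball. This determines the list size, which is $(1+o(1))\ln(1/\delta)/(2\delta)$ as $\delta\to0$. It also yields $(L-1)$-fold lattice packings of balls with density $\big((1-1/L)L^{-1/(L-1)}\big)^{n/2+o(n)}$, the best exponent known even for unstructured packings. The third shows that the list size is $O(\delta^{-1}\ln(1/\delta))$ for every convex body.
\end{abstract}

\section{Introduction}\label{sec:intro}

In \cite{ZV1}, Zhang and Vatedka study a channel in which an adversary sees a codeword in $\R^n$ and adds an error of bounded Euclidean length, and the receiver answers with a list. At a gap $\delta$ from capacity, an unstructured random code has list size $\Theta(\delta^{-1}\ln(1/\delta))$. For lattice codes, they prove the much larger bound $2^{O(\delta^{-1}\ln^2(1/\delta))}$. The difficulty is that only linearly independent points of a random lattice behave independently, whereas a long list may have small rank. They show that a conjecture on lattice-point counts would give Haar-random lattices a list size polynomial in $1/\delta$, and they leave the unconditional statement open.

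In this paper, we settle that problem by finding the list size of a Haar-random lattice for all small $\delta$. We also obtain a bound of the same order when the error ranges over an arbitrary convex body.

\subsection{System Model}

Logarithms are natural, and $\omega_n$ is the volume of the unit ball in $\R^n$.

\emph{Code}: The codebook is a lattice $\Lambda\subset\R^n$ of covolume $\omega_n$, drawn from the $SL_n(\R)$-invariant probability measure on such lattices. An event holds \emph{with high probability} (w.h.p.) if its probability tends to one as $n\to\infty$, with $L$ and $\delta$ fixed.

\emph{Receiver}: The error lies in a convex body $K$, and the receiver lists all codewords consistent with its observation. Since $\Lambda=-\Lambda$, the worst-case list size is
\[
\ell(\Lambda,K)=\max_{y\in\R^n}|\Lambda\cap(y+K)|.
\]
If $\ell(\Lambda,K)\le j$, the translates of $K$ by $\Lambda$ form a \emph{$j$-fold lattice packing}.

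\emph{Gap to capacity}: The density of this packing is $\vol(K)/\omega_n$, which we write as $e^{-\delta n}$. The list size is at least the density, so that $\delta=0$ represents capacity. A ball of radius $R$ has density $R^n$. We write $\rho_L(\Lambda)$ for the least radius of a closed ball containing $L$ points of $\Lambda$, and set
\begin{equation}\label{eq:RL}
R_L^2=\Big(1-\frac1L\Big)L^{-1/(L-1)},\qquad L\ge2.
\end{equation}
The numbers $R_L$ increase from $1/2$ to $1$.

\subsection{Our Work}

Our use of normalized entropy follows the work of Lalitha, Prakash, Vinodh, Kumar and Pradhan \cite{LPVKP} on the distributed computation of subspaces over a finite field. They show that a common random linear code faces one constraint for each subspace, measured by entropy per dimension. They also show that the subspaces of least normalized entropy have a unique largest member, and that it can pay to work with a selected subspace instead of the given one. We apply the first of these ideas to the sublattices spanned by a list; Lemma~\ref{lem:chain} is a lattice analogue of the second.

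\emph{Threshold radius}: The entropy of a sublattice is the logarithm of its determinant. A lattice is \emph{stable} if none of its sublattices has negative normalized entropy. We show that $\rho_L(\Lambda)$ converges to the least radius $R_L^*$ of a ball containing $L$ points of a stable lattice (Theorem~\ref{thm:threshold}).

\emph{Euclidean ball}: Our main result is that $R_L^*=R_L$ for $L\le6$ and for all $L$ beyond an absolute constant $L_1$ (Theorem~\ref{thm:ball}). The list size and the packing density follow (Corollary~\ref{cor:list}). The work lies in excluding lists whose points are affinely dependent.

\begin{ex}\label{ex:intro}
For $L=4$, the smallest regular tetrahedron in a stable lattice has squared radius $R_4^2=0.472\ldots$. The unit square in $\Z^2$ is dependent, and its squared radius $1/2$ is only slightly larger. Dependent lists persist as $L$ grows. The $2d$ vertices of a cross-polytope lie in a stable lattice of rank $d$ at squared radius $4^{-1/d}<1$ (see Example~\ref{ex:stable}). A bound on the rank of a list therefore does not, by itself, determine its length.
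\end{ex}

\emph{Arbitrary convex bodies}: A list that is long compared with its rank contains a subset with unusually many affine bases (Theorem~\ref{thm:select}). Such a subset is unlikely to appear in any convex body. This gives $\ell(\Lambda,K)=O(\delta^{-1}\ln(1/\delta))$ w.h.p., uniformly in $K$ (Theorem~\ref{thm:convex}).

The constants in these results are absolute but very large. We do not determine $R_L^*$ for $7\le L<L_1$, and we do not address efficient decoding.

\subsection{Other Related Work}

For $L=2$, the density $R_2^n=2^{-n}$ is that of the Minkowski--Hlawka theorem. Enlarging the balls of such a packing, as in Few \cite{Few}, gives $(L-1)$-fold lattice packings with squared radius $(L-1)/(2L)$, which stays below $1/2$. Without the lattice requirement, density $R_L^{n+o(n)}$ is attained by expurgated random constellations; see Blinovsky \cite{Bli} and Zhang and Vatedka \cite{ZV2}. To our knowledge this is the best exponent known for $L\ge3$, and it had not been attained by lattices. No constellation can exceed squared radius $1-1/L+o(1)$ \cite{BF,Bli}, so that a list size of order $1/\delta$ is always necessary.

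For random linear codes over a fixed finite field, the exponential list size of Zyablov and Pinsker \cite{ZP} was reduced to $O(1/\delta)$ by Guruswami, H{\aa}stad and Kopparty \cite{GHK}. Li and Wootters \cite{LW} sharpened the binary case. Mosheiff \emph{et al.} \cite{MRRSW} expressed the threshold of every local property of such codes through normalized entropies. Theorem~\ref{thm:threshold} is a lattice counterpart of that result and of \cite[Theorem~1]{LPVKP}.

For lattices, the chain of sublattices of least normalized entropy is the canonical filtration of Stuhler \cite{Stu} and Grayson \cite{Gra}. Shapira and Weiss \cite{SW} showed that random unimodular lattices are stable w.h.p. The reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RSD} allows $\exp(O(\ln^2d))$ points of a stable lattice of rank $d$ in a unit ball, which would give a quasi-polynomial list size. For radii below one, we reduce this count to $O(d)$. Ordentlich, Regev and Weiss \cite{ORW} treat arbitrary convex bodies in a different regime, where the multiplicity is polynomial in $n$.

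Section~\ref{sec:entropy} introduces normalized entropy, and Section~\ref{sec:threshold} gives the threshold radius. The selected subspace is constructed in Section~\ref{sec:select}. Balls and general convex bodies are treated in Sections~\ref{sec:ball} and~\ref{sec:convex}. The longer proofs are in the appendices.

\section{Normalized Entropy}\label{sec:entropy}

\emph{Entropy of a lattice}: Let $M$ be a lattice of rank $d$ in a Euclidean space, with Gram matrix $G$. We set
\[
\cH(M)=\ln\det M=\tfrac12\ln\det G,\qquad \nH(M)=\cH(M)/d,
\]
and $\cH(\{0\})=0$. Thus $\cH(M)$ is the differential entropy of a Gaussian vector with covariance $G$, less that of a standard one. For sublattices $M,M'$ of a common lattice, we have the standard inequality \cite{Stu,Gra}
\begin{equation}\label{eq:submod}
\cH(M+M')+\cH(M\cap M')\le\cH(M)+\cH(M').
\end{equation}
We call $M$ \emph{stable} if all its nonzero sublattices have $\nH\ge0$. We do not require $\det M=1$. Nonzero vectors of a stable lattice have length at least one.

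\begin{lem}\label{lem:chain}
Among the nonzero sublattices of $M$ that minimize $\nH$, there is one that contains all the others. Consequently, if $\det M=1$ and the isometry group of $M$ acts irreducibly on its span, then $M$ is stable.
\end{lem}
\bpf
Only finitely many sublattices have determinant below a given bound, so the minimum is attained. By \eqref{eq:submod} and the corresponding identity for ranks, the sum of two minimizers is a minimizer. The sum of all minimizers is invariant under isometries. In the irreducible case it has full rank, and it then equals $M$, since a proper sublattice of full rank has a larger determinant.
\epf

\emph{Point sets}: For a finite set $T$ of lattice points, $M_T$ denotes the lattice generated by its differences. We call $T$ \emph{stable} if $M_T$ is stable. The rank $\rk T$ is one more than the affine dimension of $T$, and the \emph{nullity} is $|T|-\rk T$. Independence of points will mean affine independence. A \emph{basis} of $T$ is a maximal independent subset, and $b(T)$ is the number of bases.

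\begin{ex}\label{ex:stable}
The differences of the $L$ standard unit vectors of $\R^L$ generate the root lattice $A_{L-1}$, of determinant $\sqrt L$. These points have squared circumradius $1-1/L$. After scaling to determinant one, they form a stable set of radius $R_L$, by Lemma~\ref{lem:chain}. Similarly, the standard unit vectors of $\R^d$ and their negatives generate $D_d$, of determinant $2$, for $d\ge2$. This gives the cross-polytope of Example~\ref{ex:intro}.
\end{ex}

\emph{Patterns}: Let $T=\{x_1,\ldots,x_N\}$ have rank $k=d+1\ge2$. Write $x_i=x_1+wp_i$, where the columns of $w$ are a basis of $M_T$ and $p_i\in\Z^d$. The \emph{pattern} of $T$ is the $k\times N$ matrix $\Pi$ with columns $(1,p_i)$. It maps $\Z^N$ onto $\Z^k$, and its kernel is the lattice of integer affine relations among the $x_i$. Put $\beta=\det\Pi\Pi^T$. This is the squared determinant of the kernel, and the Cauchy--Binet formula gives $\beta\ge b(T)$.

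\begin{lem}\label{lem:scatter}
If $T$ is stable and lies in a ball of radius $R$, then $R^2\ge\frac dN(\beta/N)^{1/d}$.
\end{lem}
\bpf
Let $\bar x$ be the centroid. The matrix $\sum_i(x_i-\bar x)(x_i-\bar x)^T$ has trace at most $NR^2$. Its $d$ nonzero eigenvalues have product $(\det M_T)^2\beta/N\ge\beta/N$. Apply the AM--GM inequality.
\epf

\section{The Threshold Radius of a Random Lattice}\label{sec:threshold}

Let $R_L^*$ be the infimum of the radii of balls, in any dimension, that contain a stable set of $L$ points. By Example~\ref{ex:stable}, $R_L^*\le R_L$.

\begin{thm}[Threshold Radius]\label{thm:threshold}
For every $L\ge2$, $\rho_L(\Lambda)$ converges in probability to $R_L^*$ as $n\to\infty$.
\end{thm}
\bpf See Appendix~\ref{app:threshold}.\epf

\section{A Selected Subspace for Long Lists}\label{sec:select}

A set of $N$ points and rank $k$, none of whose subsets has more points per unit rank, has at least $(N/k)^k$ bases. We need a surplus over this number. It is obtained by selecting a subspace with a rule that slightly favours small rank.

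\begin{thm}[Selected Subspace]\label{thm:select}
There is an absolute integer $C_0$ with the following property. Let $X$ be a finite set in which every subset of rank $j$ has at most $4^j$ points. If $|X|>C_0\rk X$, then some $T\subseteq X$, of size $N$ and rank $k\ge2$, satisfies
\[
b(T)\ge(2ek)^2(N/k)^k.
\]
\end{thm}
\bpf See Appendix~\ref{app:select}.\epf

\begin{cor}\label{cor:cover}
A stable set $X$ contained in a ball of radius less than one is a union of $C_0$ independent sets. In particular, $|X|\le C_0\rk X$.
\end{cor}
\bpf
Let $y$ be the centre, and let $T\subseteq X$ have size $N$ and rank $k$. Its points are distinct modulo $4M_T$, because its diameter is below two. Hence $N\le4^{k-1}$.

The vectors $(x-y,k^{-1/2})$, $x\in T$, span a space of dimension $k$ and have squared length at most $1+1/k$. For each basis of $T$, their Gram determinant is at least $1/k$, by stability. The Cauchy--Binet and AM--GM inequalities give
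\[
b(T)/k\le\big(N(1+1/k)/k\big)^k\le e(N/k)^k.
\]
Theorem~\ref{thm:select} now shows that every subset $T$ has $|T|\le C_0\rk T$. By Edmonds' theorem \cite{Edm}, this condition is equivalent to $X$ being a union of $C_0$ independent sets.
\epf

\section{Lists in the Euclidean Ball}\label{sec:ball}

\begin{thm}[Optimality of the Simplex]\label{thm:ball}
There is an absolute constant $L_1$ such that the following holds for $2\le L\le6$ and for $L\ge L_1$. Every stable set of $L$ points in a ball of radius $R_L$ is independent. Consequently, $R_L^*=R_L$.
\end{thm}
\bpf See Appendix~\ref{app:ball}.\epf

\begin{cor}\label{cor:list}
\begin{enumerate}
\item For $L$ as in Theorem~\ref{thm:ball}, there are $(L-1)$-fold lattice packings of balls in $\R^n$ with density $R_L^{n+o(n)}$.
\item Let $K$ be the ball of radius $e^{-\delta}$. If $L\ge L_1$ and $R_L<e^{-\delta}<R_{L+1}$, then $\ell(\Lambda,K)=L$ w.h.p. For every sufficiently small $\delta$, w.h.p.,
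\[
\ell(\Lambda,K)=(1+o_{\delta\to0}(1))\,\frac{\ln(1/\delta)}{2\delta}.
\]
\end{enumerate}
\end{cor}
\bpf
By Theorems~\ref{thm:threshold} and~\ref{thm:ball}, $\rho_L(\Lambda)\to R_L$. This gives the first part and the exact list size. The asymptotic formula follows by monotonicity in the radius, since $-\ln R_L^2=(1+o(1))(\ln L)/L$.
\epf

\begin{note}
The result extends to the power-constrained channel of \cite{ZV1}, with input power $P$ and error power $\sigma^2$. Scale $\Lambda$ so that radius $e^{-\delta}$ becomes $\sigma\sqrt n$. By averaging, some translate of the lattice has at least $(P/\sigma^2)^{n/2}e^{-\delta n}$ points of length at most $\sqrt{nP}$. These form a code of rate at least $\frac12\ln(P/\sigma^2)-\delta$, whose list size is at most that of Corollary~\ref{cor:list}.
\end{note}

\section{Lists in an Arbitrary Convex Body}\label{sec:convex}

For $\delta>0$, let $k_\delta$ be the least integer $k\ge2$ with $ek\,e^{-\delta(k-1)}\le1/2$. As $\delta\to0$, we have $k_\delta=(1+o(1))\delta^{-1}\ln(1/\delta)$.

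\begin{thm}\label{thm:convex}
Fix $\delta>0$. Uniformly over convex bodies $K\subset\R^n$ with $\vol(K)\le e^{-\delta n}\omega_n$, we have $\ell(\Lambda,K)\le C_0k_\delta$ w.h.p.
\end{thm}
\bpf See Appendix~\ref{app:convex}.\epf

\begin{note}
It follows that every convex body, symmetric or not, has a $j$-fold lattice packing of density $\exp(-O(n\ln j/j))$, once $n$ is large in terms of $j$. By Corollary~\ref{cor:list}, the order of the list size in Theorem~\ref{thm:convex} cannot be improved.
\end{note}

\begin{thebibliography}{99}
\bibitem{ZV1} Y.~Zhang and S.~Vatedka, ``List decoding random Euclidean codes and infinite constellations,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, 2022.
\bibitem{LPVKP} V.~Lalitha, N.~Prakash, K.~Vinodh, P.~V. Kumar, and S.~S. Pradhan, ``Linear coding schemes for the distributed computation of subspaces,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~31, 2013.
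\bibitem{Few} L.~Few, ``Multiple packing of spheres,'' \emph{J. London Math. Soc.}, vol.~39, 1964.
\bibitem{Bli} V.~M. Blinovsky, ``Random sphere packing,'' \emph{Probl. Inf. Transm.}, vol.~41, 2005.
\bibitem{ZV2} Y.~Zhang and S.~Vatedka, ``Multiple packing: Lower bounds via infinite constellations,'' \emph{IEEE Trans. Inf. Theory}, vol.~69, 2023.
\bibitem{BF} N.~M. Blachman and L.~Few, ``Multiple packing of spherical caps,'' \emph{Mathematika}, vol.~10, 1963.
\bibitem{ZP} V.~V. Zyablov and M.~S. Pinsker, ``List concatenated decoding,'' \emph{Probl. Peredachi Inf.}, vol.~17, 1981.
\bibitem{GHK} V.~Guruswami, J.~H{\aa}stad, and S.~Kopparty, ``On the list-decodability of random linear codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.
\bibitem{LW} R.~Li and M.~Wootters, ``Improved list-decodability of random linear binary codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, 2021.
\bibitem{MRRSW} J.~Mosheiff, N.~Resch, N.~Ron-Zewi, S.~Silas, and M.~Wootters, ``LDPC codes achieve list decoding capacity,'' in \emph{Proc. IEEE Symp. Foundations of Computer Science}, 2020.
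\bibitem{Stu} U.~Stuhler, ``Eine Bemerkung zur Reduktionstheorie quadratischer Formen,'' \emph{Arch. Math.}, vol.~27, 1976.
\bibitem{Gra} D.~R. Grayson, ``Reduction theory using semistability,'' \emph{Comment. Math. Helv.}, vol.~59, 1984.
\bibitem{SW} U.~Shapira and B.~Weiss, ``A volume estimate for the set of stable lattices,'' \emph{C. R. Math.}, vol.~352, 2014.
\bibitem{RSD} O.~Regev and N.~Stephens-Davidowitz, ``A reverse Minkowski theorem,'' \emph{Ann. of Math.}, vol.~199, 2024.
\bibitem{ORW} O.~Ordentlich, O.~Regev, and B.~Weiss, ``Bounds on the density of smooth lattice coverings,'' preprint, 2023.
\bibitem{Edm} J.~Edmonds, ``Minimum partition of a matroid into independent subsets,'' \emph{J. Res. Nat. Bur. Standards}, vol.~69B, 1965.
\bibitem{Rog} C.~A. Rogers, ``Mean values over the space of lattices,'' \emph{Acta Math.}, vol.~94, 1955.
\bibitem{Mui} R.~J. Muirhead, \emph{Aspects of Multivariate Statistical Theory}. New York: Wiley, 1982.
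\bibitem{LLL} A.~K. Lenstra, H.~W. Lenstra, and L.~Lov\'asz, ``Factoring polynomials with rational coefficients,'' \emph{Math. Ann.}, vol.~261, 1982.
\bibitem{KT} A.~Kulesza and B.~Taskar, ``Determinantal point processes for machine learning,'' \emph{Found. Trends Mach. Learn.}, vol.~5, 2012.
\bibitem{RS} C.~A. Rogers and G.~C. Shephard, ``The difference body of a convex body,'' \emph{Arch. Math.}, vol.~8, 1957.
\bibitem{BLL} H.~J. Brascamp, E.~H. Lieb, and J.~M. Luttinger, ``A general rearrangement inequality for multiple integrals,'' \emph{J. Funct. Anal.}, vol.~17, 1974.
\end{thebibliography}

\appendices

\section{Proof of Theorem \ref{thm:threshold}}\label{app:threshold}

We regard a $k$-tuple of vectors as an $n\times k$ matrix and put $\mu_k=\vol/\omega_n^k$ on $\R^{n\times k}$. Two published facts will be used. The first is the Siegel--Rogers formula \cite{Rog}: for $k<n$ and a Borel set $\mathcal A$,
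\begin{equation}\label{eq:siegel}
\E\,\#\{\text{linearly independent $k$-tuples of $\Lambda$ in }\mathcal A\}=\mu_k(\mathcal A).
\end{equation}
The second is the Wishart formula \cite{Mui}: for a Borel set $\Omega$ of positive semidefinite $k\times k$ matrices,
\begin{equation}\label{eq:wishart}
\mu_k\{w:w^Tw\in\Omega\}=c_{n,k}\int_\Omega(\det G)^{(n-k-1)/2}\,dG.
\end{equation}
Here $\ln c_{n,k}=O(\ln n)$ for fixed $k$, by Stirling's formula.

The next lemma controls sums over linear relations.

\begin{lem}\label{lem:count}
Fix $k\le N$. Let $\Pi$ range over integer matrices mapping $\Z^N$ onto $\Z^k$, one for each kernel, and write $\beta(\Pi)=\det\Pi\Pi^T$. For $a>0$,
\begin{equation}\label{eq:ellipsoid}
\mu_k\{v:\|v\Pi\|_F^2\le a\}\le n^{O(1)}\big((a/k)^k/\beta(\Pi)\big)^{n/2},
\end{equation}
where the factor $n^{O(1)}$ depends only on $n$ and $k$. For fixed $c>0$,
\begin{equation}\label{eq:tail}
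\sum_{\Pi:\ \beta(\Pi)\ge4c}\big(c/\beta(\Pi)\big)^{n/2}=O(2^{-n}).
\end{equation}
\end{lem}
\bpf
The set in \eqref{eq:ellipsoid} is an ellipsoid of volume $\omega_{nk}a^{nk/2}\beta(\Pi)^{-n/2}$, and $\omega_{nk}\le n^{O(1)}k^{-nk/2}\omega_n^k$.

A kernel is determined by the maximal minors of $\Pi$, whose squares add up to $\beta(\Pi)$. Hence at most $(3j)^{2^N}$ kernels have $\beta(\Pi)=j$. The sum in \eqref{eq:tail} therefore converges for some $n$, and each term is at least halved whenever $n$ increases by one.
\epf

\emph{Lower bound}: Fix $\eta>0$. Suppose that $(1+\eta)\Lambda$ has a sublattice of rank $k<L$ and determinant below one. If it has a nonzero vector of length below one, take $k=1$ and use that vector. Otherwise, use a reduced basis \cite{LLL} of the sublattice. The lengths of its vectors have product at most $2^{k^2}$, so each is at most $2^{k^2}$.

In both cases, $\Lambda$ contains a linearly independent tuple whose Gram matrix lies in a fixed bounded set on which $\det G\le(1+\eta)^{-2}$. By \eqref{eq:siegel} and \eqref{eq:wishart}, this has probability tending to zero. Thus w.h.p.\ every $L$-point subset of $(1+\eta)\Lambda$ is stable, and $(1+\eta)\rho_L(\Lambda)\ge R_L^*$.

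\emph{Upper bound}: Let $X$ be a stable set of $L$ points in a ball of radius $R$. Let $M_X$ have rank $d$ and Gram matrix $G_0$. Fix $\eta>0$, and choose $0<\gamma\le\eta$ with $(1+\gamma)^{2d}<1+\eta$. Put
\[
G_1=(1+\eta)G_0,\qquad \mathcal A=\{w\in\R^{n\times d}:G_1\preceq w^Tw\preceq(1+\gamma)G_1\}.
\]
Let $Z$ count the $d$-tuples of $\Lambda$ in $\mathcal A$. Such a tuple defines a linear injection $M_X\to\Lambda$ of norm at most $1+\eta$. Hence $Z>0$ implies $\rho_L(\Lambda)\le(1+\eta)R$. By \eqref{eq:siegel} and \eqref{eq:wishart},
\[
\E Z\ge e^{-o(n)}(\det G_1)^{n/2}\to\infty.
\]

To estimate $\E Z^2$, we sort the pairs $(w,w')$ by their joint rank $k$. Those with $k=2d$ contribute at most $(\E Z)^2$. For $k<2d$, write $(w,w')=v\Pi$, where $v$ is a basis of the lattice they generate and $\Pi$ is as in Lemma~\ref{lem:count} with $N=2d$. The contribution of $\Pi$ is at most $\mu_k\{v:v\Pi\in\mathcal A\times\mathcal A\}$.

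For fixed $\Pi$, the matrix $v^Tv$ is bounded on this set. The lattices $w\Z^d$ and $w'\Z^d$ meet in a nonzero sublattice, whose squared determinant is at least $1+\eta$ because $M_X$ is stable. By \eqref{eq:submod},
\[
\det(v^Tv)\le\frac{(1+\gamma)^{2d}}{1+\eta}(\det G_1)^2.
\]
The first factor is below one, so \eqref{eq:wishart} shows that each fixed $\Pi$ contributes $o((\E Z)^2)$.

Finally, $\|(w,w')\|_F^2$ is bounded by a constant. By Lemma~\ref{lem:count}, all but finitely many $\Pi$ together contribute $o(1)$. Therefore $\E Z^2\le(1+o(1))(\E Z)^2$, and $Z>0$ w.h.p. Letting $\eta\to0$ and $R\to R_L^*$ completes the proof.

\section{Proof of Theorem \ref{thm:select}}\label{app:select}

Choose $k_0\ge2$ such that $(k-1)^{3/2}/(12k)\ge2\ln(2ek)$ for all $k\ge k_0$. Put
\[
C_0=2\cdot4^{k_0},\qquad \theta(j)=C_0\big(j-\tfrac12\sqrt j\big).
\]
The set $X$ satisfies $|X|>\theta(\rk X)$. Among the nonempty subsets satisfying this inequality, select one of least rank. Call it $T$, with size $N$ and rank $k$. Since $4^k\ge N>C_0k/2$, we have $k\ge k_0$.

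We build an ordered basis of $T$ one point at a time. After $j<k$ points have been chosen, their affine hull contains at most $\theta(j)$ points of $T$, by the minimality of $k$. Hence
\begin{equation}\label{eq:ordered}
k!\,b(T)\ge\prod_{j=0}^{k-1}(N-\theta(j)).
\end{equation}
For $1\le j<k$, the inequality $N>\theta(k)$ gives
\[
\theta(j)\le\frac{Nj}{k}\cdot\frac{1-1/(2\sqrt j)}{1-1/(2\sqrt k)}
\le\frac{Nj}{k}\Big(1-\frac1{2\sqrt j}+\frac1{2\sqrt k}\Big).
\]
It follows that, for $0\le j<k$,
\[
N-\theta(j)\ge\frac Nk(k-j)\Big(1+\frac{\sqrt j}{2\sqrt k(\sqrt k+\sqrt j)}\Big)
\ge\frac Nk(k-j)\exp\Big(\frac{\sqrt j}{8k}\Big).
\]
Substituting in \eqref{eq:ordered} and using $\sum_{j<k}\sqrt j\ge\frac23(k-1)^{3/2}$, we obtain
\[
b(T)\ge(N/k)^k\exp\big((k-1)^{3/2}/(12k)\big)\ge(2ek)^2(N/k)^k.
\]

\section{Proof of Theorem \ref{thm:ball}}\label{app:ball}

An independent set has $\beta=1$, so Lemma~\ref{lem:scatter} shows that its radius is at least $R_L$. The second assertion thus follows from the first. Suppose, then, that $X$ is a dependent stable set of $L$ points in the ball of radius $R_L$ about $y$.

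\emph{The case $L\le6$}: Three collinear points of a stable set need radius at least one, so $X$ has affine dimension $d\ge2$. A nonzero integer relation among distinct points has coordinate sum zero, and it is not a difference of two unit vectors. Its squared length is therefore at least $4$. Thus $\beta\ge4$ for nullity one. For nullity two, Hermite's bound in the plane gives $\beta\ge\frac34\cdot4^2=12$. Lemma~\ref{lem:scatter} now yields the following lower bounds on the squared radius.
\[
\begin{array}{c|ccccc}
(N,d)&(4,2)&(5,3)&(5,2)&(6,4)&(6,3)\\\hline
\text{bound}&0.5&0.556&0.619&0.602&0.629
\end{array}
\]
For $(L,d)=(6,2)$, use five points that span the plane. Since $R_4^2<0.473$, $R_5^2<0.536$ and $R_6^2<0.583$, every case is contradictory.

\emph{The case of large $L$}: Put $\epsilon=(\ln L)/(L-1)$, $s=e^{-\epsilon}$ and $h^2=s/L$. Then $R_L^2+h^2=s$ and $h^2=s^L$. Lift each point to
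\[
u_x=s^{-1/2}(x-y,\,h),\qquad |u_x|\le1.
\]
A subset $I$ is independent exactly when its lifts are linearly independent. In that case their Gram matrix $G_I$ satisfies
\begin{equation}\label{eq:gram}
\det G_I=s^{-|I|}(\det M_I)^2\big(h^2+\operatorname{dist}(y,\operatorname{aff}I)^2\big)\ge s^{L-|I|}.
\end{equation}

Let $m\ge1$ be the nullity of $X$, and put $\kappa=\epsilon m\le\ln L$. Extending $I$ to a basis cannot increase $\det G_I$, and $\operatorname{tr}G_I\le|I|$. Hence every independent $I$ satisfies
\begin{equation}\label{eq:budget}
\det G_I\ge e^{-\kappa},\qquad \sum_{\lambda}\psi(\lambda)\le\kappa,
\end{equation}
where $\lambda$ runs over the eigenvalues of $G_I$ and $\psi(\lambda)=\lambda-1-\ln\lambda\ge0$.

Call two distinct points $x,x'\in X$ \emph{opposite} if $|x+x'-2y|<1/2$. The sums of two opposite pairs differ by a vector of $M_X$ of length below one, and so they are equal. The opposite pairs are therefore disjoint and have a common midpoint $y_0$. Let $q$ be their number. Let $p$ be the dimension spanned by the vectors $x-y_0$ for $x$ in these pairs, with $p=0$ if there are none. We proceed in three steps.

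\noindent\underline{Step 1}: Any dependency forces $\kappa>1/6$, so that $m>(L-1)/(6\ln L)$.

\noindent\underline{Step 2}: Opposite pairs account for nearly all the nullity: $m\le p+O(\ln^5L)$.

\noindent\underline{Step 3}: So many opposite pairs contradict \eqref{eq:budget}.

\subsection{Proof of Step 1}

Choose a basis $B$ minimizing $\det G_B$, and a point $x\in X\setminus B$. Write $u_x=\sum_{z\in B}a_zu_z$. Replacing $z$ by $x$ multiplies the Gram determinant by $a_z^2$, so every nonzero coefficient has $|a_z|\ge1$. At least two coefficients are nonzero, because distinct lifts are not proportional. Thus $|a|^2\ge2$, while $a^TG_Ba\le1$. Some eigenvalue of $G_B$ is therefore at most $1/2$, and \eqref{eq:budget} gives $\kappa\ge\psi(1/2)>1/6$.

\subsection{Proof of Step 2}

By Corollary~\ref{cor:cover}, $X$ is a union of $C_0$ independent sets. Call $x$ \emph{short} if $|u_x|^2<0.99$. By Hadamard's inequality and \eqref{eq:budget}, an independent set has at most $100\kappa$ short points. Hence $X$ has at most $100C_0\ln L$ of them.

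Form $X'$ by deleting one point of each opposite pair and then all remaining short points. Let $G$ be the Gram matrix of the lifts of $X'$, and let $\nu$ be its nullity. We claim that $\nu=O(\ln^5L)$.

For distinct $x,x'\in X'$, we have $|u_x-u_{x'}|^2\ge1$ and $|u_x+u_{x'}|^2\ge1/4$. Thus $-7/8\le G_{xx'}\le1/2$, and every principal $2\times2$ minor of $G$ is at least
\begin{equation}\label{eq:minor}
0.99^2-(7/8)^2>1/5.
\end{equation}

Put $A=2\ln L+2$, and let $I$ be independent. Since $\psi(\lambda)\ge\lambda/2-1$, inequality \eqref{eq:budget} bounds the eigenvalues of $G_I$ by $A$. On $(0,A]$, Taylor's theorem gives $(\lambda-1)^2\le2A^2\psi(\lambda)$. Consequently,
\begin{equation}\label{eq:frob}
\|G_I-\Id\|_F^2\le2A^2\kappa\le A^3.
\end{equation}
Moreover, $\|G\|=\|\sum_{x\in X'}u_xu_x^T\|\le C_0A$, because $X'$ is a union of $C_0$ independent sets.

We now transfer \eqref{eq:frob} from independent sets to all of $X'$. Let $t=1/(C_0A)$, and draw $I\subseteq X'$ with probability $\det(tG_I)/\det(\Id+tG)$. This set is always independent. Its inclusion probabilities are \cite[Theorem~2.2]{KT}
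\[
\Pr(J\subseteq I)=\det Q_J,\qquad Q=tG(\Id+tG)^{-1}.
\]
Since $\|tG\|\le1$, we have $Q\succeq tG/2$. By \eqref{eq:minor}, each pair lies in $I$ with probability at least $t^2/20$. Taking expectations in \eqref{eq:frob} gives
\[
\sum_{x\ne x'}G_{xx'}^2\le20A^3/t^2=20C_0^2A^5.
\]

On the kernel of $G$, the quadratic form of the off-diagonal part of $G$ is at most $-0.99|v|^2$. That part therefore has at least $\nu$ eigenvalues which are at most $-0.99$. Hence $0.99^2\nu\le20C_0^2A^5$, proving the claim.

Deleting a point lowers the nullity by at most one, so $m\le q+100C_0\ln L+\nu$. Also, $X'$ retains at least $q-100C_0\ln L$ points from opposite pairs. These points have rank at most $p+1$ and nullity at most $\nu$. Thus $q\le p+1+100C_0\ln L+\nu$, and Step 2 follows.

\subsection{Proof of Step 3}

Steps 1 and 2 show that $p\to\infty$ with $L$. Choose opposite pairs $y_0\pm v_i$, $1\le i\le p$, with the $v_i$ linearly independent. Put $\tau=|y-y_0|^2$. Averaging the squared distances from $y$ to the two points of a pair gives $|v_i|^2\le R_L^2-\tau$.

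The set $I=\{y_0-v_1,\,y_0+v_1,\ldots,y_0+v_p\}$ is independent. Its difference lattice has index two in the lattice generated by the $v_i$. By stability and Hadamard's inequality,
\begin{equation}\label{eq:cross}
1\le(\det M_I)^2\le4(R_L^2-\tau)^p\le4e^{-\epsilon p}.
\end{equation}
Thus $\epsilon p\le\ln4$. By Step 2, $\kappa=\epsilon m\le\ln4+o(1)\le2$.

On the other hand, $y_0\in\operatorname{aff}I$. Put $\xi=(h^2+\tau)/s\in(0,1]$, so that $R_L^2-\tau=s(1-\xi)$. Then \eqref{eq:gram} and \eqref{eq:cross} give
\[
\det G_I\le4\xi(1-\xi)^p\le4/p.
\]
For large $L$ this is below $e^{-2}$, contradicting \eqref{eq:budget}. All the constants above are absolute, and the theorem follows.

\section{Proof of Theorem \ref{thm:convex}}\label{app:convex}

Define $R\le e^{-\delta}$ by $\vol(K)=R^n\omega_n$. The Rogers--Shephard inequality \cite{RS} gives $\vol(K-K)\le4^n\vol(K)$. By \eqref{eq:siegel}, with probability at least $1-e^{-\delta n}$, no nonzero $v\in\Lambda$ has $4v\in K-K$. On this event, any set $T$ of lattice points in a translate of $K$ is distinct modulo $4M_T$, so that $|T|\le4^{\rk T-1}$.

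Suppose also that a translate of $K$ contains a set $X$ of $C_0k_\delta+1$ lattice points. If $\rk X\ge k_\delta$, choose an independent subset. Otherwise, apply Theorem~\ref{thm:select}. We obtain a subset of size $N\le C_0k_\delta+1$ and rank $k\ge2$ whose pattern satisfies
\begin{equation}\label{eq:alt}
N=k=k_\delta\qquad\text{or}\qquad\beta\ge4(ek)^2(N/k)^k.
\end{equation}
It remains to show that w.h.p.\ no such pattern occurs.

Fix a pattern with columns $(1,p_i)$, and put $d=k-1$. Let $\mathcal D$ be the set of $w\in\R^{n\times d}$ for which some $y$ satisfies $y+wp_i\in K$ for all $i$. By \eqref{eq:siegel}, the pattern occurs in a translate of $K$ with probability at most $\mu_d(\mathcal D)$.

If $y$ is such a point for $w$, then convexity gives $y'+wp_i\in(1+1/d)K$ for every $y'\in y+K/d$. Therefore
\begin{equation}\label{eq:thick}
\vol(\mathcal D)\,d^{-n}\vol(K)\le\vol\{(y,w):y+wp_i\in(1+1/d)K\ \text{for all }i\}.
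\end{equation}

We next use the inequality of Brascamp, Lieb and Luttinger \cite{BLL}. For nonnegative measurable $f_i$ on $\R^n$ and real numbers $a_{ij}$, it states that
\[
\int\prod_if_i\Big(\sum_ja_{ij}x_j\Big)\,dx
\]
does not decrease when every $f_i$ is replaced by its symmetric decreasing rearrangement. On the right of \eqref{eq:thick}, we may thus replace $K$ by the centred ball of radius $R$. The resulting set lies in the ellipsoid
\[
\|(y,w)\Pi\|_F^2\le N(1+1/d)^2R^2.
\]
By \eqref{eq:ellipsoid} and the bound $d(1+1/d)^k\le ek$, we conclude that
\[
\mu_d(\mathcal D)\le n^{O(1)}\left[ek\,e^{-\delta(k-1)}\Big(\frac{(N/k)^k}{\beta}\Big)^{1/2}\right]^n.
\]

For the first alternative in \eqref{eq:alt}, there is one pattern up to a change of basis. It has $\beta=1$, and the bracket is at most $1/2$ by the definition of $k_\delta$. For the second alternative, we sum over patterns using \eqref{eq:tail} with $c=(ek)^2(N/k)^k$. There are finitely many pairs $(N,k)$. The total probability of failure is therefore at most $e^{-\delta n}+n^{O(1)}2^{-n}$, with constants depending only on $\delta$. This proves the theorem.

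\end{document}
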